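\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ccdot}{\,\cdot\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Calder\'on problem for planar quasilinear conductivities:\\ a short proof by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liimatainen and Wu that a quasilinear conductivity $\gamma(x,u,\nabla u)$ on a planar domain is determined by its Dirichlet-to-Neumann map. Uniqueness for the linear problem determines $\gamma(x,u,0)$. We recover the dependence on the gradient by one argument for all orders, based on two complex geometric optics solutions (CGOs) with linear phases and on Liouville's theorem. The argument uses neither stationary phase nor phases with critical points, and it requires less information on the boundary than the original one.
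\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is bounded and open, $\p\Omega$ is smooth, functions are complex valued, and the dot product on $\C^2$ is bilinear. We study the Dirichlet problem
\begin{equation}\label{eq:bvp}
\dv\big(\gamma(x,u,\nabla u)\nabla u\big)=0\ \text{ in }\Omega,\qquad u|_{\p\Omega}=f,
\end{equation}
for a smooth function $\gamma:\Ob\times\C\times\C^2\to\C$ with two properties:
\begin{itemize}
\item[(a)] $\gamma(\ccdot,0,0)$ is positive on $\Ob$;
\item[(b)] for some $0<\alpha<1$, $\gamma(\ccdot,\rho,\mu)$ is an entire $C^{1,\alpha}(\Ob)$-valued function of $(\rho,\mu)$.
\end{itemize}
Write $B_\delta(\p\Omega)$ for the open ball of radius $\delta$ about $0$ in $C^{2,\alpha}(\p\Omega)$. For small $\delta$, the implicit function theorem assigns to each $f\in B_\delta(\p\Omega)$ a unique small solution $u_f\in C^{2,\alpha}(\Ob)$ of \eqref{eq:bvp}, and $u_f$ depends differentiably on $f$; see \cite{CFKKU,KKU}. With $\nu$ the outward unit normal, the Dirichlet-to-Neumann map (DN map) is
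\[
\Lambda_\gamma(f)=\gamma(x,u_f,\nabla u_f)\,\p_\nu u_f\big|_{\p\Omega}.
\]
Our purpose is to give a simple proof of the next theorem.

\begin{theorem}\label{thm:main}
Let $\gamma_1$ and $\gamma_2$ be smooth and satisfy {\rm(a)} and {\rm(b)}. Suppose that
\begin{equation}\label{eq:bdry}
(\gamma_1-\gamma_2)(\ccdot,\rho,0)=\p_\nu(\gamma_1-\gamma_2)(\ccdot,\rho,0)=0\quad\text{on }\p\Omega,\qquad\rho\in\C.
\end{equation}
If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$ on $B_\delta(\p\Omega)$ for some $\delta>0$, then $\gamma_1=\gamma_2$ on $\Ob\times\C\times\C^2$.
\end{theorem}

Liimatainen and Wu \cite[Theorem 1]{LW} proved this for conductivities that agree to infinite order on $\p\Omega$, a hypothesis which implies \eqref{eq:bdry}. We use \eqref{eq:bdry} only to pass from a linear conductivity equation to a Schr\"odinger equation.

The proof starts by linearizing \eqref{eq:bvp} at each small constant $c\in\C$. For $\sigma\in C^\infty(\Ob)$ with $\re\sigma>0$ on $\Ob$, set
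\[
L_\sigma u=\dv(\sigma\nabla u),\qquad \Sol_\sigma=\{u\in C^\infty(\Ob):L_\sigma u=0\}.
\]
The first linearization and the known uniqueness theorem for the linear problem give
\[
\sigma:=\gamma_1(\ccdot,c,0)=\gamma_2(\ccdot,c,0).
\]
The lowest order term in the Taylor series of $\gamma_1-\gamma_2$ in $\mu$, evaluated at $\rho=c$, then satisfies the identity \eqref{eq:identity} below. These two steps are standard, and we carry them out in Section \ref{sec:thm}. What remains is a completeness statement.

\begin{proposition}\label{prop:main}
Let $\sigma\in C^\infty(\Ob)$ with $\re\sigma>0$ on $\Ob$. Let $P(x,\mu)$ be a homogeneous polynomial of degree $m\ge1$ in $\mu\in\C^2$ with coefficients in $C(\Ob)$. If
\begin{equation}\label{eq:identity}
\int_\Omega P(x,\nabla u)\,\nabla u\cdot\nabla v\,dx=0\qquad\text{for all }u,v\in\Sol_\sigma,
\end{equation}
then $P=0$.
\end{proposition}

Most of \cite{LW} is devoted to the polarized form of \eqref{eq:identity}. There every solution is a CGO, and the coefficients are extracted by stationary phase. For two of the coefficients one of the phases has a critical point, so that its correction term decays slowly. This leads to integrations by parts, to $L^p$ and Calder\'on--Zygmund estimates, and to separate discussions of $m=1$, $m=2$ and $m\ge3$.

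Here $v$ is kept fixed. We add to $u$ two CGOs whose linear phases cancel up to a fixed term $\lambda z$, where $z=x_1+ix_2$. Nothing oscillates, so the high frequency limit can be taken under the integral sign. The limit has the form $\int_\Omega a\,e^{\lambda z}\,\db v\,dx=0$, and Liouville's theorem in $\lambda$ shows that $a=0$.

Apart from standard elliptic theory, the only result we quote is the linear uniqueness theorem for complex potentials, stated as Theorem \ref{thm:linear}. Its cited proofs do use stationary phase. It takes the place of the linear uniqueness theorem quoted in \cite{LW} and of the application of Bukhgeim's method there to the gradient-free terms. The proof of Proposition \ref{prop:main} does not depend on it.

\subsection*{Earlier results}

The linear Calder\'on problem was solved for smooth conductivities in dimensions $n\ge3$ by Sylvester and Uhlmann \cite{SU}. The planar case is due to Nachman \cite{Nac}, and was extended to rougher conductivities by Brown and Uhlmann \cite{BU} and by Astala and P\"aiv\"arinta \cite{AP}. Bukhgeim \cite{Buk} recovered general planar potentials by means of quadratic phases; see also \cite{IUY,BIY}. A recent preprint of Feizmohammadi \cite{Fei} treats planar potentials through Nachman's $\db$-equation at large frequencies.

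Linearization of a nonlinear DN map goes back to Isakov \cite{Isa}, and Sun \cite{Sun} recovered $\gamma(x,u)$ by linearizing at constants. Kang and Nakamura \cite{KN} used expansions in the size of the data for gradient nonlinearities. Higher order linearization was developed in \cite{KLU,FO,LLLS}. C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann \cite{CFKKU} proved the counterpart of Theorem \ref{thm:main} for $n\ge3$, and Section \ref{sec:thm} is a one-parameter version of their reduction to a completeness statement. Partial data results appear in \cite{KKU} and, for anisotropic equations with $n\ge3$, in \cite{Lin}. In the plane, the closest work after \cite{LW} is the partial data theorem of Wu and Zhou \cite{WZ}. It also relies on phases with critical points, stationary phase, and agreement to infinite order on the boundary. We do not consider partial data.

Several of our tools are borrowed. The CGOs are those of \cite{SU}, and their construction by Fourier series on a shifted lattice is H\"ahner's \cite{Hah}. Holomorphic phases whose linear parts cancel are used, together with quadratic parts, in \cite{CLT,LW}. Freezing the surplus solutions in a multilinear identity is a common device; see for instance \cite{LLLS,Lin}. Liouville type theorems in the frequency variable are familiar from the $\db$-method \cite{Nac,BU}. The new points, to our knowledge, are the limit with $v$ fixed and its combination with the entire function in Lemma \ref{lem:liouville}.

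\section{CGO Solutions}\label{sec:cgo}

We use the complex derivatives $\p=\frac12(\p_1-i\p_2)$ and $\db=\frac12(\p_1+i\p_2)$, for which
\[
\Delta=4\p\db,\qquad \nabla u\cdot\nabla v=2(\p u\,\db v+\db u\,\p v).
\]
Fix $\sigma\in C^\infty(\Ob)$ with $\re\sigma>0$ on $\Ob$. By the Lax--Milgram theorem and elliptic regularity, the Dirichlet problem for $L_\sigma$ is well posed in $H^1(\Omega)$, and smooth data give solutions in $C^\infty(\Ob)$. With the principal branch of the square root, the product rule gives
\begin{equation}\label{eq:schr}
L_\sigma(\sigma^{-1/2}w)=\sigma^{1/2}(\Delta-q)w,\qquad q=\sigma^{-1/2}\Delta\sigma^{1/2}.
\end{equation}
The following classical estimate is the only one needed for Proposition \ref{prop:main}.

\begin{lemma}\label{lem:solve}
Let $g\in C^\infty(\Ob)$. For every $\zeta\in\C$ with $|\zeta|$ large enough there is $r\in C^\infty(\Ob)$ such that
\[
L_\sigma(e^{\zeta z}r)=e^{\zeta z}g,\qquad \norm{r}_{C^1(\Ob)}\le C/|\zeta|,
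\]
where $C$ does not depend on $\zeta$.
\end{lemma}

\begin{proof}
After a dilation, $\Ob\subset Q=(-\pi,\pi)^2$. Extend $q$ and $h=\sigma^{-1/2}g$ to functions in $C_c^\infty(Q)$. By \eqref{eq:schr}, $r=\sigma^{-1/2}w$ solves the equation provided that
\begin{equation}\label{eq:conj}
(\Delta+4\zeta\db-q)w=h\quad\text{in }Q.
\end{equation}
Identify $\xi\in\R^2$ with $\xi_1+i\xi_2$. The operator $\Delta+4\zeta\db$ multiplies $e^{i\xi\cdot x}$ by $-\xi(\bar\xi-2i\zeta)$, a number of modulus $|\xi|\,|\xi-b|$, where $b=-2i\bar\zeta$. Choose $\theta\in\{\frac14,\frac34\}$ so that $\re b$ has distance at least $\frac14$ from $\theta+\Z$. On the lattice $\Gamma=(\theta+\Z)\times\Z$, both $|\xi|$ and $|\xi-b|$ are at least $\frac14$, and the larger is at least $|b|/2=|\zeta|$. Hence
\[
|\xi|\,|\xi-b|\ge|\zeta|/4,\qquad\xi\in\Gamma.
\]
Division of Fourier coefficients therefore defines a right inverse $G$ of $\Delta+4\zeta\db$, of norm at most $4/|\zeta|$, on the space
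\[
X_\theta=e^{i\theta x_1}H^3(\R^2/2\pi\Z^2)=\Big\{\sum_{\xi\in\Gamma}c_\xi e^{i\xi\cdot x}:\ \sum_{\xi\in\Gamma}(1+|\xi|^2)^3|c_\xi|^2<\infty\Big\}.
\]
This space contains $h$, embeds in $C^1(\overline Q)$, and multiplication by $q$ is bounded on it. The constants involved are independent of $\zeta$, since $\theta$ takes only two values. For large $|\zeta|$, the Neumann series $w=\sum_{j\ge0}(Gq)^jGh$ thus solves \eqref{eq:conj} and is $O(1/|\zeta|)$ in $C^1(\overline Q)$. It is smooth in $Q$ by interior regularity.
\end{proof}

By \eqref{eq:schr} we have $L_\sigma(\sigma^{-1/2}e^{\zeta z})=-e^{\zeta z}\sigma^{1/2}q$. Lemma \ref{lem:solve} with $g=\sigma^{1/2}q$ therefore yields, for large $|\zeta|$, the CGOs
\[
u_\zeta=\zeta^{-1}e^{\zeta z}(\sigma^{-1/2}+r)\in\Sol_\sigma.
\]
They satisfy, uniformly on $\Ob$,
\begin{equation}\label{eq:cgo}
\p u_\zeta=e^{\zeta z}\big(\sigma^{-1/2}+O(1/|\zeta|)\big),\qquad
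\db u_\zeta=e^{\zeta z}\,O(1/|\zeta|).
\end{equation}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

We first treat an identity that contains a single solution, and then reduce \eqref{eq:identity} to it.

\subsection{An identity with one solution}

\begin{lemma}\label{lem:liouville}
If $a\in C(\Ob)$ and
\[
\int_\Omega a\,e^{\lambda z}\,\db v\,dx=0\qquad\text{for all }\lambda\in\C\text{ and }v\in\Sol_\sigma,
\]
then $a=0$.
\end{lemma}

\begin{proof}
Fix $\psi\in C^\infty(\Ob)$. For $\lambda\in\C$, take any solution $\psi_\lambda\in C^\infty(\Ob)$ of
\[
L_\sigma\psi_\lambda=e^{-\lambda z}L_\sigma\psi,
\qquad\text{and put}\qquad
F(\lambda)=\int_\Omega a\,e^{\lambda z}\,\db\psi_\lambda\,dx.
\]
Two such solutions differ by an element of $\Sol_\sigma$. By the hypothesis, $F(\lambda)$ does not depend on which one is taken. We compute it in three ways.

First take the solution with zero boundary values. The Dirichlet solution operator is bounded from $L^2(\Omega)$ to $H^1_0(\Omega)$, so $\lambda\mapsto\psi_\lambda$ is entire with values in $H_0^1(\Omega)$. Hence $F$ is entire.

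Next, for large $|\lambda|$, take the solution $\psi_\lambda=e^{-\lambda z}r$ given by Lemma \ref{lem:solve}. Since $\db e^{-\lambda z}=0$,
\[
F(\lambda)=\int_\Omega a\,\db r\,dx=O(1/|\lambda|).
\]
Liouville's theorem gives $F\equiv0$.

Finally, for $\lambda=0$ take $\psi_0=\psi$. This shows that $\int_\Omega a\,\db\psi\,dx=0$ for every $\psi\in C^\infty(\Ob)$. Every polynomial in $z,\bar z$ is of the form $\db\psi$, so $a=0$ by the Weierstrass approximation theorem.
\end{proof}

\subsection{The identity of degree $m$}

Write
\[
P(x,\nabla u)=\sum_{j=0}^m p_j(x)\,(\p u)^j(\db u)^{m-j},\qquad p_j\in C(\Ob).
\]
Suppose that $P\ne0$, and let $k$ be the largest index with $p_k\not\equiv0$. Reflecting the whole problem by $x_2\mapsto-x_2$ preserves the hypotheses and interchanges $\p$ and $\db$, hence the indices $j$ and $m-j$. Since $m\ge1$, we may therefore assume that $k\ge1$. The identity \eqref{eq:identity} reads
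\begin{equation}\label{eq:top}
\int_\Omega\Big(p_k\,(\p u)^{k+1}(\db u)^{m-k}\,\db v+R\Big)\,dx=0,
\end{equation}
where $R$ is a polynomial in $\p u,\db u,\p v,\db v$, with coefficients in $C(\Ob)$, of degree at most $k$ in $\p u$.

Fix $u,v\in\Sol_\sigma$ and $\lambda\in\C$, and let $\tau>0$ be large. Because $k\ge1$, the number $|\lambda-k\tau|$ is large as well, and we may replace $u$ in \eqref{eq:top} by the solution
\[
u+s\,u_\tau+t\,u_{\lambda-k\tau},\qquad s,t\in\C.
\]
The integral becomes a polynomial in $(s,t)$ that vanishes identically. Consider its coefficient of $s^kt$. Each term of the corresponding integrand is a product of $k$ first derivatives of $u_\tau$, one first derivative of $u_{\lambda-k\tau}$, and a bounded function independent of $\tau$. The exponentials in \eqref{eq:cgo} multiply to
\[
e^{k\tau z}e^{(\lambda-k\tau)z}=e^{\lambda z}.
\]
Thus the term is uniformly $O(1/\tau)$ unless all these $k+1$ derivatives are $\p$-derivatives. No term of the latter kind comes from $R$, whose degree in $\p u$ is too small. The only one is
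\[
(k+1)\,p_k\,(\p u_\tau)^k\,\p u_{\lambda-k\tau}\,(\db u)^{m-k}\,\db v.
\]
Letting $\tau\to\infty$, we find that
\[
\int_\Omega\sigma^{-(k+1)/2}\,p_k\,(\db u)^{m-k}\,e^{\lambda z}\,\db v\,dx=0
\]
for all $u,v\in\Sol_\sigma$ and $\lambda\in\C$.

By Lemma \ref{lem:liouville}, $p_k(\db u)^{m-k}=0$ for every $u\in\Sol_\sigma$. If $k=m$, this says that $p_k=0$. If $k<m$, it says that $p_k\,\db u=0$ for every $u\in\Sol_\sigma$, and Lemma \ref{lem:liouville} with $a=p_k$ again gives $p_k=0$. This contradicts the choice of $k$ and proves Proposition \ref{prop:main}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

By (b) we can expand
\[
(\gamma_1-\gamma_2)(x,\rho,\mu)=\sum_{m=0}^\infty P_m(x,\rho,\mu),
\]
where $P_m$ is a homogeneous polynomial of degree $m$ in $\mu$ whose coefficients are smooth in $(x,\rho)$ and entire in $\rho$. We prove that $P_m=0$ by induction on $m$. By analyticity in $\rho$, it is enough at each step to show that $P_m(\ccdot,c,\ccdot)=0$ for all small $c\in\C$.

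Fix such a $c$. Then $\sigma_j=\gamma_j(\ccdot,c,0)$ has positive real part on $\Ob$, and the small solution of \eqref{eq:bvp} with boundary value $c$ is the constant $c$. Given $u\in\Sol_{\sigma_j}$ and small $\eps>0$, let $U_j$ be the small solution for $\gamma_j$ with boundary value $c+\eps u|_{\p\Omega}$. Differentiating \eqref{eq:bvp}, we see that $\p_\eps U_j|_{\eps=0}$ solves the same Dirichlet problem for $L_{\sigma_j}$ as $u$ does. Hence
\begin{equation}\label{eq:first}
U_j=c+\eps u+o(\eps)\ \text{ in }C^1(\Ob),\qquad
\Lambda_{\gamma_j}(c+\eps u|_{\p\Omega})=\eps\,\sigma_j\p_\nu u+o(\eps).
\end{equation}

\subsection{The case $m=0$}

We use Bukhgeim's theorem \cite{Buk} in the following form. It is the full data case of \cite[Theorem 1.1]{IUY}; see also \cite[Theorem 2.2]{BIY}.

\begin{theorem}\label{thm:linear}
Let $D\subset\R^2$ be a bounded connected open set with smooth boundary. A complex valued potential $q\in C^\infty(\overline D)$ is uniquely determined by the set of Cauchy data
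\[
\{(w|_{\p D},\p_\nu w|_{\p D}):\ w\in H^1(D),\ (\Delta-q)w=0\}.
\]
\end{theorem}

By \eqref{eq:first}, the linear DN maps $u|_{\p\Omega}\mapsto\sigma_j\p_\nu u|_{\p\Omega}$ of $L_{\sigma_1}$ and $L_{\sigma_2}$ agree on smooth data, and so on $H^{1/2}(\p\Omega)$ by density. Put $q_j=\sigma_j^{-1/2}\Delta\sigma_j^{1/2}$. By \eqref{eq:schr}, the solutions of $(\Delta-q_j)w=0$ are the functions $w=\sigma_j^{1/2}u$ with $L_{\sigma_j}u=0$. Their Cauchy data are
\[
\big(\sigma_j^{1/2}u,\ \sigma_j^{1/2}\p_\nu u+u\,\p_\nu\sigma_j^{1/2}\big)\big|_{\p\Omega}.
\]
In view of \eqref{eq:bdry}, the two sets of Cauchy data coincide. Theorem \ref{thm:linear}, applied on each component of $\Omega$, gives $q_1=q_2$. Then \eqref{eq:schr} shows that $\sigma_1^{-1/2}\sigma_2^{1/2}\in\Sol_{\sigma_1}$. This function equals $1$ on $\p\Omega$, and therefore in $\Omega$. Thus $\sigma_1=\sigma_2=:\sigma$ for every small $c$, and $P_0=0$.

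\subsection{The case $m\ge1$}

Assume that $P_0=\dots=P_{m-1}=0$. Let $u\in\Sol_\sigma$, let $U_1,U_2$ be as above, and set $d=U_1-U_2$, so that $d|_{\p\Omega}=0$. Write $J_j(U)=\gamma_j(x,U,\nabla U)\nabla U$. The fields $J_1(U_1)$ and $J_2(U_2)$ are divergence free and have the same normal component on $\p\Omega$. Consequently
\begin{equation}\label{eq:weak}
\int_\Omega\big(J_1(U_1)-J_2(U_2)\big)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in C^1(\Ob).
\end{equation}
We split the difference into two parts. Uniformly on $\Ob$,
\begin{align*}
J_1(U_1)-J_1(U_2)&=\sigma\nabla d+O\big(\eps(|d|+|\nabla d|)\big),\\
J_1(U_2)-J_2(U_2)&=\eps^{m+1}P_m(x,c,\nabla u)\nabla u+o(\eps^{m+1}).
\end{align*}
The first line holds because the differential of $(\rho,\mu)\mapsto\gamma_1(x,\rho,\mu)\mu$ at $(c,0)$ is $(\rho',\mu')\mapsto\sigma\mu'$, and both points $(U_j,\nabla U_j)$ lie within $O(\eps)$ of $(c,0)$. The second follows from \eqref{eq:first} and $\gamma_1-\gamma_2=P_m+O(|\mu|^{m+1})$.

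Take $\phi=\bar d$ in \eqref{eq:weak}. Since $\re\sigma>0$, the real part and Poincar\'e's inequality give
\[
\norm{d}_{H^1}^2\le C\eps\norm{d}_{H^1}^2+C\eps^{m+1}\norm{d}_{H^1},
\]
and so $\norm{d}_{H^1}=O(\eps^{m+1})$. Now take $\phi=v\in\Sol_\sigma$. Then $\int_\Omega\sigma\nabla d\cdot\nabla v\,dx=0$, because $d$ vanishes on $\p\Omega$. Dividing \eqref{eq:weak} by $\eps^{m+1}$ and letting $\eps\to0$, we obtain
\[
\int_\Omega P_m(x,c,\nabla u)\,\nabla u\cdot\nabla v\,dx=0\qquad\text{for all }u,v\in\Sol_\sigma.
\]
Proposition \ref{prop:main} gives $P_m(\ccdot,c,\ccdot)=0$. This completes the induction, and hence $\gamma_1=\gamma_2$. \qed

\end{document}
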